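\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bt}{b_1^{(2)}}
\DeclareMathOperator{\ord}{ord}

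\title[Just-infinite groups with prescribed $\ell^2$-Betti number]{Hereditarily just-infinite torsion groups with prescribed first $\ell^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Pi$ be a sequence of primes that is not eventually constant. We show that every real number $\beta\geq 0$ is the first $\ell^2$-Betti number of a $\Pi$-graded, hereditarily just-infinite torsion group on $\lfloor\beta\rfloor+2$ generators, and that all these groups can be given the same profinite completion. The condition on $\Pi$ and the number of generators are optimal. In particular two primes suffice, which answers a question of Jaikin-Zapirain and Kionke. It also follows that the first $\ell^2$-Betti number is not a profinite invariant of finitely generated groups, and that a problem of Kionke and Schesler on subgroup separability has a negative solution.
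\end{abstract}
\maketitle

\section{Introduction}
A group is \emph{hereditarily just-infinite} if it is infinite and every non-trivial normal subgroup of a finite index subgroup has finite index. For profinite groups only closed subgroups are taken into account. The residually finite groups of this kind form one of the three classes in Wilson's structure theory of just-infinite groups~\cite{Wilson71}. For a long time the main finitely generated examples were lattices of higher rank, later joined by the $p$-groups of Ershov and Jaikin-Zapirain~\cite{EJ}.

Kionke and Schesler~\cite{KS} discovered that such groups can have positive first $\ell^2$-Betti number $\bt$. Let $\Pi=(p_i)_{i\in\N}$ be a sequence of primes. A group is \emph{$\Pi$-graded} if it has a descending chain of finite index normal subgroups, starting with the whole group and with trivial intersection, whose $i$-th factor is a (possibly trivial) elementary abelian $p_i$-group. In the profinite case the subgroups have to be open. The main theorem of~\cite{KS} assumes that the $p_i$ are pairwise distinct and produces, for all $d\geq2$ and $\varepsilon>0$, a $d$-generated, $\Pi$-graded, hereditarily just-infinite torsion group with $\bt>d-1-\varepsilon$.

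At the other extreme, Jaikin-Zapirain and Kionke~\cite[Theorem~1.1]{JK} proved that every finitely generated, residually-$p$, just-infinite group has $\bt=0$. They asked whether a finitely generated, hereditarily just-infinite group with $\bt>0$ can be residually-$P$ for a finite set $P$ of primes \cite[Question~1]{JK}; the question is raised again in the survey~\cite{KK}. We close the gap between these two results and determine all values that occur.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\Pi$ be a sequence of primes that is not eventually constant. There is a $\Pi$-graded, hereditarily just-infinite profinite group $\bG$, whose closed normal subgroups form a chain, with the following property. For every real number $\beta\geq0$ there is a $\Pi$-graded, hereditarily just-infinite torsion group $\Gamma_\beta$, generated by $\lfloor\beta\rfloor+2$ elements, such that
\[
\bt(\Gamma_\beta)=\beta\qquad\text{and}\qquad\widehat{\Gamma_\beta}\cong\bG .
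\]
\end{theorem*}

This is best possible: for $\beta>0$, a $d$-generated, $\Pi$-graded, hereditarily just-infinite torsion group with $\bt=\beta$ exists \emph{if and only if} $\Pi$ is not eventually constant and $\beta<d-1$ (Corollary~\ref{cor:classification}). The sequence $\Pi=(p,q,p,q,\dots)$ shows that the question of Jaikin-Zapirain and Kionke has a positive answer for every set $P$ of at least two primes.

By L\"uck's approximation theorem~\cite{Lueck94}, the profinite completion of a finitely \emph{presented}, residually finite group determines its first $\ell^2$-Betti number \cite[Corollary~3.3]{BCR}. The theorem shows that among finitely \emph{generated} groups a single completion is compatible with every value. We also obtain $\Pi$-graded torsion groups that are not LERF, which settles \cite[Problem~2.4]{KS}, and groups of positive rank gradient with at most logarithmic normal subgroup growth (Corollary~\ref{cor:applications}).

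Residually finite torsion groups with positive rank gradient or positive $\bt$ were first constructed by Osin~\cite{Osin}, Schlage-Puchta~\cite{SP} and L\"uck--Osin~\cite{LO}, and Pappas~\cite{Pappas} realized every positive number as a $p$-gradient. From these papers and from Peterson--Thom~\cite{PT} we take the principle that a relation $y^n=1$ costs at most $1/n$. The use of coprime exponents to push an element into a normal closure goes back to the simple groups of Osin and Thom~\cite{OT}. As in~\cite{KS}, we lift a generating set through a tower of finite semidirect products. Inverse systems of a similar shape are familiar from the theory of hereditarily just-infinite profinite groups~\cite{Wilson10,Reid}.

Our approach differs from that of~\cite{KS} in two respects. First, the tower is fixed before $\beta$ is chosen, and its layers are simple modulo a prime instead of being large quotients of relation modules. The value of $\bt$ is not read off from the homology of finite index subgroups. It is the limit of the normalized dimensions of the spaces of \emph{all} cocycles along which the generators could have been lifted. Second, we show that these dimensions can be lowered by a small but definite amount without changing a given finite quotient (Proposition~\ref{prop:lower}). This is what makes the value exact. The second moment estimate in that step is related to the argument of Feldkamp and Kionke~\cite{FK} for groups of prime exponent.

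\section{$\Pi$-graded towers of semidirect products}\label{sec:towers}
Until the end of the proof of Theorem~\ref{thm:main}, $\Pi$ is a sequence of primes that is not eventually constant. We distinguish two cases.
\begin{enumerate}[label=(\Roman*)]
\item $\Pi$ takes infinitely many values.
\item $\Pi$ takes finitely many values. Then we fix primes $p>p'$ that both occur infinitely often in $\Pi$.
\end{enumerate}

\subsection{Layers}
\begin{definition}
Let $H$ be a finite group and let $n>1$ be a power of a prime $q$. A \emph{layer} of exponent $n$ over $H$ consists of an $H$-module $V$, free of finite rank over $\Z/n$, and a surjective homomorphism $\chi\colon V\to\Z/n$ such that
\begin{enumerate}[label=(L\arabic*)]
\item $V/qV$ is a simple $H$-module,
\item $V^A=0$ for some proper subgroup $A<H$ of order prime to $q$,
\item the kernel of the reduction $\bar\chi\colon V/qV\to\F_q$ has trivial stabilizer in $H$.
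\end{enumerate}
\end{definition}
By (L1) and Nakayama's lemma, the only submodules of $V$ are the $q^iV$. In particular, $\chi$ does not vanish on any non-zero submodule.

Given a layer, put $G=V\rtimes H$ and $\cO=\Z[\zeta]$, where $\zeta$ is a primitive $n$-th root of unity. Let $L$ be the $\cO[G]$-module induced from the character $\zeta^\chi$ of $V$. Explicitly,
\begin{equation}\label{eq:L}
L=\bigoplus_{g\in H}\cO e_g,\qquad h\cdot e_g=e_{hg},\qquad v\cdot e_g=\zeta^{\chi(g^{-1}v)}e_g\qquad(h\in H,\ v\in V).
\end{equation}

\begin{lemma}\label{lem:layer}
Let $\fq$ be a prime ideal of $\cO$ above a prime $q'\neq q$, let $f\geq1$ and put $V'=L/\fq^fL$. Then $V'/q'V'=L/\fq L$ and the following hold.
\begin{enumerate}[label=(\alph*)]
\item There is $\chi'$ such that $(V',\chi')$ is a layer of exponent $(q')^f$ over $G$.
\item $H^1(G,L/\fq L)=0$.
\item $[V',(h-1)V]=V'$ for all $h\in H\setminus\{1\}$.
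\end{enumerate}
\end{lemma}
\begin{proof}
As $q'$ is unramified in $\cO$, the module $V'$ is free over $\Z/(q')^f$ and $V'/q'V'=L/\fq L$. Write $\Bbbk=\cO/\fq$. The image of $\zeta$ generates $\Bbbk$ and has order $n$, so $\zeta^t-1$ is invertible modulo $\fq^f$ whenever $\zeta^t\neq1$. Thus the normal subgroup $V$ of $G$, whose order is prime to $q'$, has no non-zero fixed points in $V'$ or in $L/\fq L$. This gives (L2) and (b).

The summand $\Bbbk e_g$ is a simple $\F_{q'}[V]$-module with kernel $g\ker\chi$. These kernels are pairwise distinct by (L3), and $H$ permutes the summands transitively. Hence $L/\fq L$ is simple, which is (L1).

For (L3), choose a non-zero linear form $\sigma\colon\Bbbk\to\F_{q'}$ and let $\chi'$ be any lift of
\[
\bar\chi'\Bigl(\sum_g a_ge_g\Bigr)=\sum_{g\neq1}\sigma(a_g).
\]
Suppose that $v\in G$ stabilizes $\ker\bar\chi'$. Since $\Bbbk e_1$ is the only summand inside this kernel, $v$ lies in $V$. There is $\mu\in\F_{q'}^\times$ with $\bar\chi'\circ v=\mu\bar\chi'$, and therefore $\zeta^{\chi(gv)}=\mu$ in $\Bbbk$ for all $g\neq1$. So $\chi(gv)=s$ does not depend on $g\in H\setminus\{1\}$. By (L2) for $V$ we have $\sum_{a\in A}\chi(agv)=0$ for all $g\in H$. Taking $g\notin A$ gives $s=0$, and then taking $g=1$ gives $\chi(v)=0$. Thus $\chi$ vanishes on the submodule generated by $v$, and $v=0$.

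Finally, let $h\neq1$. By (L3), none of the maps $\chi\circ g^{-1}$ vanishes on $(h-1)V$. So for each $g$ some element of $(h-1)V$ acts on the $g$-th summand of $V'$ by a root of unity $\zeta^t\neq1$. This proves (c).
\end{proof}

\subsection{The towers}
We start with a group $G_0$ and a layer $(V_1,\chi_1)$ of prime exponent $n_1=q_1$ over it.

In case (I), choose primes $a,b,q_1$ whose first occurrences in $\Pi$ come in this order, with $q_1>|G_0|^2$, where $G_0=A\rtimes\Z/a$ and $A$ is a faithful simple $\F_b[\Z/a]$-module. The normal subgroups of $G_0$ are $1$, $A$ and $G_0$, and its centre is trivial. Let $V_1$ be a simple $\F_{q_1}[G_0]$-module on which $A$ acts non-trivially. Then $V_1^A=0$ and no non-trivial element acts as a scalar. The non-trivial elements have fewer than $q_1$ eigenspaces in the dual space altogether. Hence some $\chi_1$ lies in none of them, and (L3) holds.

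In case (II), let $q_1=p'$, let $V_1$ be the field generated over $\F_{p'}$ by a root of unity of order $p^2$, and let $G_0\cong\Z/p^2$ be generated by this root of unity. Then (L1) and (L2) are clear. As $p>p'$, we have $G_0\cap\F_{p'}=1$, so every $\chi_1\neq0$ satisfies (L3).

In both cases $G_1=V_1\rtimes G_0$ is non-abelian and $2$-generated. Indeed, a generating pair of $G_0$ has $|V_1|^2$ lifts. Those that fail to generate $G_1$ generate complements of $V_1$, and there are at most $|V_1|$ complements by the Schur--Zassenhaus theorem.

Now suppose that $G_k=V_k\rtimes G_{k-1}$ has been defined, where $(V_k,\chi_k)$ is a layer whose exponent $n_k$ is a power of the prime $q_k$. Let $\cO_k$ and $L_k$ be as in~\eqref{eq:L}. We define an infinite set $\cA_k$ of ideals of $\cO_k$.
\begin{enumerate}[label=(\Roman*)]
\item $\cA_k$ consists of the prime ideals above those primes whose first occurrence in $\Pi$ comes after that of $q_k$.
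\item $\cA_k$ consists of the positive powers of one fixed prime ideal above the prime in $\{p,p'\}\setminus\{q_k\}$.
\end{enumerate}
For each choice of $\fa_k\in\cA_k$, Lemma~\ref{lem:layer} provides a next layer $V_{k+1}=L_k/\fa_kL_k$ and a group $G_{k+1}=V_{k+1}\rtimes G_k$. We say \emph{almost all} for all but finitely many. Note that a given non-zero element of $L_k$ lies outside $\fa_kL_k$ for almost all $\fa_k$.

The ideals $\fa_k$ will be specified in Section~\ref{sec:choice}. Put $\bG=\varprojlim G_k$ and $\bN_i=\ker(\bG\to G_i)$.

\begin{proposition}\label{prop:G}
For every choice of the $\fa_k$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $g\in\bG\setminus\bN_i$, then the closed subgroup generated by the $\bN_i$-conjugates of $g$ contains $\bN_{i+1}$.
\item $\bG$ is $\Pi$-graded and hereditarily just-infinite, and its closed normal subgroups form a chain.
\end{enumerate}
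\end{proposition}
\begin{proof}
Let $\bK$ be the subgroup in (a) and let $t>i$. The image $h$ of $g$ in $G_{t-1}$ is non-trivial. The group $\bK$ contains $[\bN_{t-1},g]$, which maps onto $(h-1)V_t$ in $G_t$. Since $\bN_t$ normalizes $\bK$, Lemma~\ref{lem:layer}(c) shows that $\bK\cap\bN_t$ maps onto $V_{t+1}$. As this holds for all $t>i$, we get (a). Applying (a) with $i$ large shows that $\bG$ is hereditarily just-infinite.

Let $M$ be a normal subgroup of $G_k$ that is not contained in $V_k$. By (L3) it acts non-trivially on $V_k/q_kV_k$, so $M\supseteq[V_k,M]=V_k$. The submodules of $V_k$ form a chain. By induction the normal subgroups of each $G_k$, and hence the closed normal subgroups of $\bG$, form a chain. The factors of this chain are elementary abelian, and their primes form a subsequence of $\Pi$. After repeating terms we obtain a $\Pi$-grading.
\end{proof}

\section{Cocycles and the first $\ell^2$-Betti number}
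Let $F$ be the free group on $X=\{x_1,\dots,x_d\}$, where $d\geq2$, and let $W$ be an $F$-module. A cocycle is a map $c\colon F\to W$ with $c(gh)=c(g)+gc(h)$. We identify it with $(c(x))_{x\in X}\in W^d$. For a finite set $S\subseteq F$, let $Z(S,W)\subseteq W^d$ be the group of cocycles that vanish on $S$. It is the kernel of the Fox matrix $J_S$, whose entries lie in $\Z[F]$.

We call $W$ an \emph{integral representation} if $W=L\otimes_\Z\C$ for a non-zero lattice $L$ on which $F$ acts through a finite group. We equip $W$ with an invariant inner product. The trace $\tau=\tau_W$ and the dimension $\dim$ on $W$ and on $W^d$ are always normalized by dividing by $\dim_\C W$. We put
\[
h(S,W)=\dim Z(S,W)-1.
\]

\begin{lemma}\label{lem:power}
Let $W$ be an integral representation and let $y\in F$.
\begin{enumerate}[label=(\alph*)]
\item If $y^n$ acts trivially on $W$, then $h(S\cup\{y^n\},W)\geq h(S,W)-\dim W^y$.
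\item If $\tau$ vanishes outside the kernel of a homomorphism $\theta$ from $F$ to a finite group, then $\dim W^y\leq1/\ord\theta(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $c(y^n)=(1+y+\dots+y^{n-1})c(y)$ lies in $W^y$. For (b), note that $\dim W^y$ is the mean value of the periodic sequence $\tau(y^t)$, and that $|\tau(y^t)|\leq1$.
\end{proof}

The next lemma is the estimate behind L\"uck's approximation theorem~\cite{Lueck94}. We recall the proof because we need its uniformity in $W$.

\begin{lemma}\label{lem:Q}
Let $S\subseteq F$ be finite and let $\eta>0$. There is $Q\in M_d(\Q[F])$ such that, for every integral representation $W$, the operator $Q$ on $W^d$ is self-adjoint and satisfies
\[
P\leq Q\leq1\qquad\text{and}\qquad\tau(Q)\leq\dim Z(S,W)+\eta,
\]
where $P$ is the orthogonal projection onto $Z(S,W)$.
\end{lemma}
\begin{proof}
Let $\Delta=J_S^*J_S$ and let $K\geq2$ be an integer that bounds the norm of $\Delta$ in all unitary representations. Put $Q_m=(1-\Delta/K)^m$, so that $P\leq Q_m\leq1$. Since $\Delta$ preserves a lattice in $W^d$, the product of its non-zero eigenvalues is a positive integer. For $0<t<1$, the normalized number of eigenvalues in $(0,t]$ is therefore at most $d\log K/\log(1/t)$. Hence
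\[
\tau(Q_m)-\dim Z(S,W)\leq\frac{d\log K}{\log(1/t)}+d(1-t/K)^m .
\]
For small $t$ and all sufficiently large $m$ this is at most $\eta$.
\end{proof}

We apply this to $W_k=L_k\otimes_\Z\C$. A homomorphism $\varphi\colon F\to G_k$ turns $W_k$ into an integral representation, and we write $h(S,\varphi)=h(S,W_k)$. From~\eqref{eq:L} we read off that
\begin{align}
\tau_{W_k}(g)&=0\quad\text{if $g\in G_k$ has non-trivial image in $G_{k-1}$},\label{eq:trace}\\
\dim W_k^v&=\frac{|\{g\in G_{k-1}:\chi_k(g^{-1}v)=0\}|}{|G_{k-1}|}\quad\text{for }v\in V_k.\label{eq:fixed}
\end{align}

\begin{proposition}\label{prop:betti}
Let $\varphi\colon F\to\bG$ be a homomorphism with infinite image $\Gamma$, and let $\varphi_k\colon F\to G_k$ be its projections. Then
\[
\bt(\Gamma)=\inf_S\ \lim_{k\to\infty}h(S,\varphi_k),
\]
where $S$ runs through the finite subsets of $\ker\varphi$.
\end{proposition}
\begin{proof}
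Since $\Gamma$ is infinite, $\bt(\Gamma)=\dim_\Gamma Z^1(\Gamma,\ell^2\Gamma)-1$. The space $Z^1(\Gamma,\ell^2\Gamma)$ is the directed intersection of the spaces $Z(S,\ell^2\Gamma)$. By continuity of the von Neumann dimension \cite[Theorem~1.12]{Lueck02}, its dimension is the infimum of their dimensions.

Fix $S$ and let $\tau_\Gamma$ denote the von Neumann trace. By~\eqref{eq:trace} we have $\tau_{W_k}(Q_m)=\tau_\Gamma(Q_m)$ for fixed $m$ and all large $k$. As $m\to\infty$, the right hand side tends to $\dim_\Gamma Z(S,\ell^2\Gamma)$ by the spectral theorem, while the left hand side tends to $\dim Z(S,W_k)$ uniformly in $k$ by the proof of Lemma~\ref{lem:Q}. Hence $\dim Z(S,W_k)$ converges to $\dim_\Gamma Z(S,\ell^2\Gamma)$.
\end{proof}

\section{Lifting generators and relations}
\subsection{Preliminaries on lifts}
\begin{definition}
A \emph{marking of level} $k\geq1$ is a homomorphism $\varphi\colon F\to G_k$ such that $\varphi(x_1)$ and $\varphi(x_2)$ generate $G_k$ and every $x\in X$ has non-trivial image in $G_1$. A \emph{state} is a pair $(R,\varphi)$ of a marking $\varphi$ and a finite set $R\subseteq\ker\varphi$. We write $\cD(R,\varphi)$ for the set of markings, of any level $\geq k$, that lift $\varphi$ and are trivial on $R$. A state $(R',\varphi')$ \emph{extends} $(R,\varphi)$ if $R'\supseteq R$ and $\varphi'\in\cD(R,\varphi)$.
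\end{definition}
Markings of level $1$ exist because $G_1$ is $2$-generated and not cyclic. If $(R,\varphi)$ is a state of level $k$ and $c\in Z(R,L_k)$, then
\[
\varphi^c\colon F\to G_{k+1},\qquad\varphi^c(w)=(c(w)+\fa_kL_k,\ \varphi(w))
\]
is a homomorphism that lifts $\varphi$ and is trivial on $R$. In the next three results the tower is given up to $G_k$, and the ideal $\fa_k\in\cA_k$ varies.

\begin{lemma}\label{lem:lift}
Let $(R,\varphi)$ be a state of level $k$ with $h(R,\varphi)>d-2$.
\begin{enumerate}[label=(\alph*)]
\item For every $\fa_k$ there is $c\in Z(R,L_k)$ such that $\varphi^c$ is a marking.
\item For every finite $B\subseteq F$ there is $c\in Z(R,L_k)$ such that, for almost all $\fa_k$, the map $\varphi^c$ is a marking and $h(B\cap\ker\varphi^c,\varphi)\geq h(R,\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $L=L_k$, $Z=Z(R,L)$, $r=|G_{k-1}|$ and $E=\langle x_1,x_2\rangle$. Let $\fq$ be the prime ideal that divides $\fa_k$. The group $\varphi^c(E)\cap V_{k+1}$ is a submodule of $V_{k+1}$, and $\fq L/\fa_kL$ is the unique maximal submodule. Hence
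\begin{equation}\label{eq:criterion}
\varphi^c\text{ is a marking}\iff c(w)\notin\fq L\text{ for some }w\in E\cap\ker\varphi.
\end{equation}

(a) If $\varphi^c$ is not a marking, then $c|_E$ modulo $\fq$ descends to $G_k$, so it is a coboundary by Lemma~\ref{lem:layer}(b). The reductions of all such $c$ therefore lie in a subspace of $(L/\fq L)^d$ of dimension at most $r+(d-2)r$ over $\cO_k/\fq$. On the other hand, $Z$ is an $\cO_k$-submodule of $L^d$ with torsion-free quotient, hence a direct summand. Its reduction has dimension $(1+h(R,\varphi))r>(d-1)r$. This proves (a).

(b) Take $c_0$ as in (a) for one ideal in $\cA_k$, a power of a prime ideal $\fq_0$ above $q_0$. Let $w\in E\cap\ker\varphi$ satisfy $c_0(w)\notin\fq_0L$. Let $B'$ be the set of those $g\in B$ at which some element of $Z$ does not vanish. The coset $c_0+q_0Z$ is not covered by finitely many subgroups of infinite index in $Z$. It thus contains some $c$ with $c(g)\neq0$ for all $g\in B'$. As $c(w)\notin\fq_0L$, it follows from~\eqref{eq:criterion} that $\varphi^c$ is a marking for almost all $\fa_k$ in case (I), and for all $\fa_k$ in case (II). Moreover, $B'\cap\ker\varphi^c=\emptyset$ for almost all $\fa_k$. Then $Z(R,W_k)=Z\otimes_\Z\C$ is contained in $Z(B\cap\ker\varphi^c,W_k)$.
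\end{proof}

\subsection{The key step: Lowering the dimension}
Lemma~\ref{lem:power} bounds the effect of a new relation from above. To reach a prescribed value of $\bt$ we need relations whose effect is also bounded from below, on all higher levels at once. We first find the elements whose powers will serve as relations. Put $C=2$ in case (I) and $C=p$ in case (II).

\begin{lemma}\label{lem:elements}
Let $(R,\varphi)$ be a state of level $k\geq2$ with $h(R,\varphi)>d-2$ and $|G_{k-1}|\geq4d$. Let $0<\delta\leq\frac12$. There is a finite set $U\subseteq\ker\varphi$ such that for every finite $B\subseteq F$ the following holds for almost all $\fa_k$.

There are $\varphi'\in\cD(R,\varphi)$ of level $k+1$, an element $u\in U$, numbers $m,n\in\N$ and a finite set $J\subseteq\N$ with $\delta/C\leq|J|/n\leq\delta$ such that the elements
\[
z_x=xu^mx^{-1},\qquad y_{x,j}=z_xu^{jm}\qquad(x\in X,\ j\in J)
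\]
and the subgroups $Y_{x,j}=\langle\varphi'(y_{x,j})\rangle$ of $V_{k+1}$ have these properties:
\begin{enumerate}[label=(\alph*)]
\item $\ord\varphi'(u)=n_{k+1}$, $|Y_{x,j}|=n$, and $Y_{x,i}\cap Y_{x,j}$ is trivial for $i\neq j$;
\item $\varphi'(B)$ contains no non-trivial element of $Y_{x,j}$ and no element of $\varphi'(z_x)Y_{x,j}$;
\item $\sum_{x,j}\dim W_{k+1}^{\varphi'(y_{x,j})}\leq2d\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lift}(b) there is a cocycle $c$ such that $\varphi'=\varphi^c$ is a marking for almost all $\fa_k$. Write $V,\chi,q$ for $V_{k+1},\chi_{k+1},q_{k+1}$, and use additive notation in $V$. Note that $\varphi'(\ker\varphi)=V$. If $u\in\ker\varphi$ and $v=\varphi'(u)$, then
\[
\varphi'(z_x)=m\,xv\qquad\text{and}\qquad\varphi'(y_{x,j})=m(x+j)v.
\]
Each $x\in X$ is non-trivial in $G_{k-1}$, so it permutes the summands of $V$ in~\eqref{eq:L} without fixing any of them.

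\emph{Case (I).} Here $V$ is a vector space over $\F_q$, and we may assume that $q$ is large. Let $u_1,\dots,u_s$ generate $\ker\varphi$, let $M=(d+1)|G_k|+1$, and let $U$ consist of the products $u_1^{a_1}\cdots u_s^{a_s}$ with $0\leq a_i<M$. For $q>M$, a proper subspace of $V$ contains the image of such a product for at most a proportion $1/M$ of the exponent vectors. Each $x\in X$ has at most $|G_k|$ eigenspaces in $V$, and they are proper. So we can choose $u\in U$ such that $v$ and $xv$ are linearly independent for all $x\in X$, and $\chi(g^{-1}v)\neq0$ for all $g\in G_k$.

Put $n=q$ and $B'=\varphi'(B)\cap V$. Choose $m\in\{1,\dots,q-1\}$ with $m\,xv\notin B'$ for all $x$. For fixed $x$, the groups $Y_{x,j}$ with $1\leq j\leq q$ are distinct lines. Discard $j$ if, for some $x$, the line $Y_{x,j}$ meets $B'\setminus\{0\}$ or $B'-m\,xv$, or if $\chi(g^{-1}(x+j)v)=0$ for some $g\in G_k$. At most $d(2|B|+|G_k|)$ values are discarded. For large $q$ we can take for $J$ a set of $\lfloor\delta q\rfloor\geq\delta q/2$ remaining values. Then (a) and (b) hold, and the sum in (c) is zero by~\eqref{eq:fixed}.

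\emph{Case (II).} Here $q$ and $\fq$ are fixed, $\fa_k=\fq^f$, and $\varphi'$ is a marking for all $f$. Let $n=q^a$ be the least power of $q$ with $1/n\leq\delta$, and let $J=\{1\}$. Choose $U\subseteq\ker\varphi$ such that $c$ maps it bijectively onto $L_k/\fq^aL_k$. For $f>a$ put $m=q^{f-a}$, and pick $u\in U$ uniformly at random. Then $v$ is uniformly distributed modulo $nV$.

An eigenvector of $x$ in $V/qV$ is determined by its eigenvalue and by one coordinate from each cycle of summands. So each eigenspace has at most $|V/qV|^{1/2}$ elements. As $|V/qV|\geq q^{4d}$, the probability that $v$ and $xv$ are linearly dependent modulo $q$ for some $x$ is at most $dq^{1-2d}\leq\frac14$. By (L3), none of the maps $\chi\circ g^{-1}\circ(x+1)$ with $g\in G_k$ vanishes modulo $q$. Hence $\chi(g^{-1}m(x+1)v)=0$ has probability $1/n$. By~\eqref{eq:fixed} the sum in (c) has expectation $d/n\leq d\delta$, so (c) fails with probability at most $\frac12$. We can therefore choose $u$ such that (c) holds and $v,xv$ are independent modulo $q$ for all $x$.

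Independence gives (a) and shows that $0\notin m\,xv+Y_{x,1}$. Both sets in (b) lie in $mV=\fq^{f-a}L_k/\fq^fL_k$. For large $f$, no non-zero element of the finite set $c(B)$ lies in $\fq^{f-a}L_k$. Then $\varphi'(B)\cap mV\subseteq\{0\}$, and (b) follows.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $(R,\varphi)$ and $\delta$ be as in Lemma~\ref{lem:elements}, and let $\eta>0$. For almost all $\fa_k$ there is an extension $(R',\varphi')$ of level $k+1$ such that, however the tower is continued, every $\psi\in\cD(R',\varphi')$ satisfies
\begin{equation}\label{eq:cheap}
h(R',\psi)\geq h(R,\psi)-2d\delta,
\end{equation}
and every $\psi\in\cD(R',\varphi')$ of level at least $k+2$ satisfies
\begin{equation}\label{eq:effective}
h(R',\psi)\leq h(R,\psi)+\eta-\frac{\delta}{8Cd}\,h(R,\psi)^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $U$ be as in Lemma~\ref{lem:elements}. For each $u\in U$ apply Lemma~\ref{lem:Q} to $R\cup\{u\}$ and $\eta/2$. Let $B=B^{-1}$ be a finite subset of $F$ that contains the supports of all the resulting matrices. Take $\fa_k$ such that Lemma~\ref{lem:elements} applies to $B$ and $1/n_{k+1}\leq\eta/2$. We use the notation of that lemma, write $Q$ for the matrix that belongs to the chosen $u$, and put
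\[
\lambda=|J|/n,\qquad R'=R\cup\{y_{x,j}^n: x\in X,\ j\in J\}.
\]
For $\psi=\varphi'$, inequality~\eqref{eq:cheap} follows from Lemma~\ref{lem:power}(a) and Lemma~\ref{lem:elements}(c). From now on let $\psi$ have level $l\geq k+2$ and put $W=W_l$. By~\eqref{eq:trace}, the trace $\tau$ vanishes outside $\ker\varphi'$. Lemma~\ref{lem:power} gives $h(R',\psi)\geq h(R,\psi)-d\lambda$, which implies~\eqref{eq:cheap}.

Write $h=h(R,\psi)$ and $h'=h(R',\psi)$. The space $Z(R,W)$ contains the coboundaries. As $W^F=0$, this shows $h\geq0$. It also shows that the image of the evaluation map $c\mapsto c(u)$ on $Z(R,W)$ contains $(u-1)W$. Hence
\[
h\leq\dim Z(R\cup\{u\},W)\leq h+\dim W^u\leq h+\eta/2.
\]
Let $P$ be the orthogonal projection onto the subspace $Z(R'\cup\{u\},W)$. Then
\begin{equation}\label{eq:PQ}
0\leq P\leq Q\leq1,\qquad h\leq\tau(Q)\leq h+\eta,\qquad\tau(P)\geq h'.
\end{equation}

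Fix $x\in X$ and abbreviate $z=z_x$ and $y_j=y_{x,j}$. Let $P_x$ and $Q_x$ be the diagonal blocks of $P$ and $Q$ at $x$. Consider the orthogonal projections $E_j=\frac1n\sum_{t=0}^{n-1}y_j^t$ on $W$ and their sum $T=\sum_{j\in J}E_j$. By Lemma~\ref{lem:elements}(a) we have $\tau(E_j)=1/n$, and $\tau(E_iE_j)=1/n^2$ for $i\neq j$. So
\begin{equation}\label{eq:T}
\tau(T^2)\leq\lambda+\lambda^2\leq2\lambda .
\end{equation}
If $c\in Z(R'\cup\{u\},W)$, then $c(y_j)=c(z)=(1-z)c(x)$, and thus $0=c(y_j^n)=nE_j(1-z)c(x)$. Therefore
\begin{equation}\label{eq:TP}
T(1-z)P_x=0.
\end{equation}

Next we expand $\tau\bigl((1-z^{-1})E_j(1-z)Q_x\bigr)$. The group elements that occur are
\[
y_j^tg,\qquad z^{-1}y_j^tzg,\qquad z^{-1}y_j^tg,\qquad y_j^tzg\qquad(0\leq t<n,\ g\in B).
\]
The elements $\varphi'(z)$ and $\varphi'(y_j)$ commute. By Lemma~\ref{lem:elements}(b), elements of the last two types never lie in $\ker\varphi'$, and elements of the first two types can lie in $\ker\varphi'$ only if $t=0$. The trace is therefore $\frac2n\tau(Q_x)$. We sum over $j$, put $D_x=Q_x-P_x$ and use~\eqref{eq:TP} to obtain
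\[
2\lambda\,\tau(Q_x)=\tau\bigl(T(1-z)D_x(1-z)^*\bigr)\leq4\,\tau(T^2)^{1/2}\,\tau(D_x^2)^{1/2}\leq4\bigl(2\lambda\,\tau(D_x)\bigr)^{1/2}.
\]
Here we applied the Cauchy--Schwarz inequality, $\|1-z\|\leq2$, \eqref{eq:T} and $0\leq D_x\leq1$. Thus $\tau(D_x)\geq\frac\lambda8\tau(Q_x)^2$. Summing over $x$ and using~\eqref{eq:PQ}, we find
\[
h+\eta-h'\geq\tau(Q-P)\geq\frac\lambda8\sum_{x\in X}\tau(Q_x)^2\geq\frac{\lambda}{8d}\tau(Q)^2\geq\frac{\delta}{8Cd}h^2.\qedhere
\]
\end{proof}

\subsection{The choice of the tower}\label{sec:choice}
Enumerate all tuples $(d,R,B,\delta,\eta)$, where $d\geq2$, the sets $R$ and $B$ are finite subsets of the free group of rank $d$, and $\delta\in(0,\frac12]$ and $\eta>0$ are rational. Given $G_k$, consider the first $k$ tuples and, for each of them, the finitely many markings of level $k$. Wherever their hypotheses are met, Lemma~\ref{lem:lift}(b) and Proposition~\ref{prop:lower} exclude finitely many ideals. We choose $\fa_k\in\cA_k$ outside these exceptions and such that $n_{k+1}>n_k$.

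This fixes the tower and the group $\bG$ once and for all. For each tuple, \emph{the conclusions of Lemma~\ref{lem:lift}(b) and Proposition~\ref{prop:lower} now hold for all states $(R,\varphi)$ of sufficiently high level with $h(R,\varphi)>d-2$.}

\section{Hereditarily just-infinite groups}
Fix $\beta\geq0$ and put $d=\lfloor\beta\rfloor+2$, so that $d-2\leq\beta<d-1$. For a state $(R,\varphi)$ define
\[
h_-(R,\varphi)=\inf_{\psi\in\cD(R,\varphi)}h(R,\psi),\qquad h_+(R,\varphi)=\sup_{\psi\in\cD(R,\varphi)}h(R,\psi).
\]
We call the state \emph{viable} if $h_-(R,\varphi)>\beta$. Every state with $R=\emptyset$ is viable, since $h(\emptyset,\psi)=d-1$. If $(R,\varphi)$ is viable, then so is $(R,\psi)$ for all $\psi\in\cD(R,\varphi)$. By Lemma~\ref{lem:lift}(a), such $\psi$ exist on every higher level. The next three lemmas secure the required properties one at a time.

\begin{lemma}\label{lem:torsion}
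Let $g\in F$. Every viable state $(R,\varphi)$ has a viable extension $(R',\varphi')$ such that $\ord\psi(g)$ is bounded for $\psi\in\cD(R',\varphi')$.
\end{lemma}
\begin{proof}
If the order is bounded on $\cD(R,\varphi)$, there is nothing to do. Otherwise choose $\psi_0\in\cD(R,\varphi)$ with $1/\ord\psi_0(g)<h_-(R,\varphi)-\beta$, and let $\varphi'\in\cD(R,\psi_0)$ lie one level higher. Put $R'=R\cup\{g^n\}$, where $n=\ord\varphi'(g)$. For every marking in $\cD(R',\varphi')$ the trace vanishes outside $\ker\psi_0$ by~\eqref{eq:trace}. So $(R',\varphi')$ is viable by Lemma~\ref{lem:power}.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $(R,\varphi)$ be a viable state of level greater than $i$. Let $N_i$ and $N_{i+1}$ be the kernels of the induced maps from $F$ to $G_i$ and $G_{i+1}$. Let $g\in F\setminus N_i$ and let $K$ be the subgroup generated by the $N_i$-conjugates of $g$. Then there is a viable extension $(R',\varphi')$ with $N_{i+1}\subseteq K\cdot\langle\!\langle R'\rangle\!\rangle$.
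\end{lemma}
\begin{proof}
Let $f_1,\dots,f_s$ generate $N_{i+1}$. Choose $\varphi'\in\cD(R,\varphi)$ of a level $l\geq i+4$ so large that
\[
s\Bigl(\frac1{n_{l-1}}+\frac1{n_{l-2}}\Bigr)<h_-(R,\varphi)-\beta.
\]
Pick $a\in V_{l-1}$ of order $n_{l-1}$ and $a'\in V_{l-2}$ of order $n_{l-2}$, and regard them as elements of $G_l$ by means of the splittings. They lie in $\varphi'(N_{i+1})$, and their images in $G_{l-1}$ have the same orders. Proposition~\ref{prop:G}(a) gives $\varphi'(K)\supseteq\varphi'(N_{i+1})$. Hence there are $w_j,w_j'\in K\cap N_{i+1}$ with $\varphi'(f_jw_j)=a$ and $\varphi'(f_jw_j')=a'$. Put
\[
R'=R\cup\{(f_jw_j)^{n_{l-1}},\ (f_jw_j')^{n_{l-2}}:1\leq j\leq s\}.
\]
By~\eqref{eq:trace} and Lemma~\ref{lem:power}, the state $(R',\varphi')$ is viable. The subgroup $(K\cap N_{i+1})\langle\!\langle R'\rangle\!\rangle$ is normal in $N_{i+1}$. In the quotient, the order of each $f_j$ divides the coprime numbers $n_{l-1}$ and $n_{l-2}$. So the quotient is trivial.
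\end{proof}

\begin{lemma}\label{lem:descent}
Let $\varepsilon>0$. Every viable state has a viable extension with $h_+<\beta+\varepsilon$.
\end{lemma}
\begin{proof}
We first claim that for every viable state $(R,\varphi)$ and every $\eta>0$ there is $\psi\in\cD(R,\varphi)$ with $h_+(R,\psi)-h_-(R,\psi)\leq\eta$. Let $Q$ be given by Lemma~\ref{lem:Q} for $R$ and $\eta$, and let $B$ be its support. Choose $\psi_0\in\cD(R,\varphi)$ such that $|B\cap\ker\psi_0|$ is minimal, and let $\psi\in\cD(R,\psi_0)$ lie one level higher. For every marking in $\cD(R,\psi)$, the trace equals $1$ on $B\cap\ker\psi_0$ by minimality, and it equals $0$ on the rest of $B$ by~\eqref{eq:trace}. So $\tau(Q)$ is constant on $\cD(R,\psi)$, and the claim follows from Lemma~\ref{lem:Q}.

Now let $b$ be the infimum of $h_+$ over all viable extensions of the given state, and assume that $b>\beta$. Choose rational numbers $\delta\in(0,\frac12]$ and $\eta>0$ with
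\[
2d\delta<\frac{b-\beta}2,\qquad\eta<\frac{b-\beta}2,\qquad2\eta<\frac{\delta}{8Cd}\Bigl(\frac{b-\beta}2\Bigr)^2.
\]
Take a viable extension $(R,\varphi)$ with $h_+(R,\varphi)<b+\eta$. By the claim and the definition of $b$, we may assume that
\[
b-\eta\leq h(R,\psi)<b+\eta\qquad\text{for all }\psi\in\cD(R,\varphi).
\]
We may also assume that the level of $\varphi$ is so high that Proposition~\ref{prop:lower} applies to $R$, $\delta$ and $\eta$. The resulting state $(R',\varphi')$ is viable by~\eqref{eq:cheap}, because $b-\eta-2d\delta>\beta$. Let $\psi\in\cD(R',\varphi')$ lie one level higher. Since $b-\eta>(b-\beta)/2$, inequality~\eqref{eq:effective} yields
\[
h_+(R',\psi)\leq b+2\eta-\frac{\delta}{8Cd}\Bigl(\frac{b-\beta}2\Bigr)^2<b .
\]
This contradicts the definition of $b$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Pi$ be a sequence of primes that is not eventually constant, and let $\bG$ be the group of Section~\ref{sec:choice}. It is $\Pi$-graded and hereditarily just-infinite, and its closed normal subgroups form a chain. For every $\beta\geq0$ it contains a $\Pi$-graded, hereditarily just-infinite torsion group $\Gamma_\beta$ on $\lfloor\beta\rfloor+2$ generators such that
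\[
\bt(\Gamma_\beta)=\beta
\]
and the inclusion induces an isomorphism $\widehat{\Gamma_\beta}\to\bG$. Moreover, the first two generators generate a dense subgroup of $\bG$.
\end{theorem}
\begin{proof}
The statements about $\bG$ are Proposition~\ref{prop:G}(b). Let $B_t$ be the ball of radius $t$ in $F$. Starting from a state of level $1$ with $R=\emptyset$, we construct a sequence of viable states, each extending the previous one. In round $t=1,2,\dots$ we raise the level above $t$ and then proceed as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:torsion} to all $g\in B_t$.
\item Apply Lemma~\ref{lem:closure} to all $i\leq t$ and all $g\in B_t\setminus N_i$.
\item Apply Lemma~\ref{lem:descent} with $\varepsilon=1/t$. Call the resulting set of relations $R_t$.
\item Pass to a level $k_t$ on which Lemma~\ref{lem:lift}(b) holds for $R_t$ and $B_t$, and use the lift to level $k_t+1$ that it provides.
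\end{enumerate}
The markings define a homomorphism $\varphi\colon F\to\bG$ that is trivial on all $R_t$. If $(R,\psi)$ is any state in the sequence, then the projections $\varphi_k$ lie in $\cD(R,\psi)$ for all large $k$. Put $\Gamma=\Gamma_\beta=\varphi(F)$ and $\Gamma_i=\Gamma\cap\bN_i$. The elements $\varphi(x_1)$ and $\varphi(x_2)$ generate every $G_k$, so they generate a dense subgroup. In particular $\Gamma$ is infinite. It inherits a $\Pi$-grading from $\bG$, and it is a torsion group by (1).

By (2), a subgroup of $\Gamma$ that is normalized by $\Gamma_i$ and is not contained in $\Gamma_i$ contains $\Gamma_{i+1}$. Hence every non-trivial normal subgroup of $\Gamma$ contains some $\Gamma_i$. This shows that the chain $(\Gamma_i)$ is cofinal among the finite index subgroups, so $\widehat\Gamma\to\bG$ is an isomorphism. A non-trivial normal subgroup of a finite index subgroup is thus normalized by $\Gamma_i$ for all large $i$, and it contains $\Gamma_{i+1}$ for all large $i$. So $\Gamma$ is hereditarily just-infinite.

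We compute $\bt(\Gamma)$ by Proposition~\ref{prop:betti}. By (3) we have $\lim_kh(R_t,\varphi_k)\leq\beta+1/t$ for all $t$, so $\bt(\Gamma)\leq\beta$. Conversely, let $S\subseteq\ker\varphi$ be finite. For all large $t$ we have $S\subseteq B_t\cap\ker\varphi_{k_t+1}$, and (4) gives
\[
h(S,\varphi_{k_t})\geq h(B_t\cap\ker\varphi_{k_t+1},\varphi_{k_t})\geq h(R_t,\varphi_{k_t})>\beta.
\]
Hence $\lim_kh(S,\varphi_k)\geq\beta$, and $\bt(\Gamma)\geq\beta$.
\end{proof}

\begin{corollary}\label{cor:classification}
Let $\Pi$ be an arbitrary sequence of primes, let $d\geq2$ and let $\beta>0$. There is a $d$-generated, $\Pi$-graded, hereditarily just-infinite torsion group $\Gamma$ with $\bt(\Gamma)=\beta$ if and only if $\Pi$ is not eventually constant and $\beta<d-1$.
\end{corollary}
\begin{proof}
The conditions are sufficient by Theorem~\ref{thm:main}. Conversely, let $\Gamma$ be such a group and let $\gamma$ be one of its $d$ generators, of order $n$. For every cocycle $c\colon\Gamma\to\ell^2\Gamma$, the value $c(\gamma)$ is annihilated by $1+\gamma+\dots+\gamma^{n-1}$. The kernel of this operator has dimension $1-1/n$, so
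\begin{equation}\label{eq:rank}
\bt(\Gamma)\leq d-1-1/n<d-1.
\end{equation}
If $\Pi$ were eventually equal to $p$, then $\Gamma$ would have a finite index subgroup that is finitely generated, residually-$p$ and just-infinite. Its first $\ell^2$-Betti number vanishes by \cite[Theorem~1.1]{JK}, which forces $\beta=0$.
\end{proof}

\begin{corollary}\label{cor:applications}
The groups $\Gamma_\beta$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\beta\geq1$, then $\Gamma_\beta$ has a proper $2$-generated subgroup $\Lambda$ that is dense in the profinite topology. In particular, $\Gamma_\beta$ is not LERF.
\item $\Gamma_\beta$ has rank gradient at least $\beta$, and at most $1+\log_2n$ normal subgroups of index at most $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Lambda$ be generated by the first two generators. It is dense by Theorem~\ref{thm:main}. The bound~\eqref{eq:rank} holds for every infinite $d$-generated torsion group. It gives $\bt(\Lambda)<1$, so $\Lambda\neq\Gamma_\beta$. It also shows that a subgroup of index $n$ in $\Gamma_\beta$ needs more than $n\beta+1$ generators. Finally, the finite index normal subgroups of $\Gamma_\beta$ correspond to the open normal subgroups of $\bG$, which form a chain.
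\end{proof}

\begin{remark}
(a) For sequences $\Pi$ that tend to infinity, Corollary~\ref{cor:applications}(a) is the negative solution of \cite[Problem~2.4]{KS}. In that case \cite[Corollary~2.5]{KS} shows that $\Lambda\subsetneq\Gamma_\beta$ is a Grothendieck pair. Its members satisfy $\bt(\Lambda)<1\leq\bt(\Gamma_\beta)$.

(b) Corollary~\ref{cor:applications}(b) should be compared with the polynomial bound of \cite[Proposition~4.3]{KS}, which answered a question of Barnea and Schlage-Puchta~\cite{BSP}. Our statement concerns the rank gradient of the discrete group and not that of $\bG$. In case (I) each layer contributes only one normal subgroup, so a rapidly increasing choice of the primes $q_k$ makes the normal subgroup growth arbitrarily slow.

(c) In general our chain has non-trivial factors only along a subsequence of $\Pi$, as the definition of a $\Pi$-grading allows. We do not know whether the rank gradient of $\Gamma_\beta$ can be made equal to $\beta$, or whether torsion-free examples with $\beta>0$ exist.
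\end{remark}

\end{document}
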